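\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathscr M}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathcal L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\allowdisplaybreaks

\title[The speed of the energy transfer]{The speed of the energy transfer for 4-wave kinetic equations with convex dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Staffilani and Tran showed that the energy of radial solutions of the 4-wave kinetic equation leaves every ball, for dispersion relations modelled on $|k|^\alpha$, $1<\alpha\le2$, and under a condition on the support of the initial datum. We remove this condition, extend the result to a class of convex dispersion relations containing $|k|^\alpha$ for every $\alpha\ge1$, and give an algebraic rate. For $1\le\alpha<3$, and for the Bogoliubov and Bohm--Pines laws, we construct conservative global solutions and show that the energy sits at frequencies of exact order $\sqrt t$. For $\alpha\ge3$ the decay estimate holds for all weak solutions and for all limits of a truncated equation.
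\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a weakly nonlinear dispersive medium, resonant interactions slowly redistribute mass and energy among the Fourier modes. Wave turbulence theory models this process by kinetic equations, see \cite{ZLF,N}. This paper concerns the long time behavior of radial solutions of
\begin{equation}\label{4wave}
\begin{aligned}
\partial_tf&=\mathcal Q[f],\qquad f(0,k)=f_0(k),\qquad k\in\mathbb R^3,\\
\mathcal Q[f]&=\iiint\delta(k+k_1-k_2-k_3)\,\delta(\omega+\omega_1-\omega_2-\omega_3)\\
&\qquad\qquad\times\big[f_2f_3(f+f_1)-ff_1(f_2+f_3)\big]\dd k_1\dd k_2\dd k_3,
\end{aligned}
\end{equation}
where $f_j=f(t,k_j)$ and $\omega_j=\omega(|k_j|)$.

For $\omega=|k|^2$, Escobedo and Vel\'azquez \cite{EV} constructed measure solutions and determined their limits as $t\to\infty$. They proved that the energy escapes to infinity, and that it needs a time at least of order $R^2$ to leave $\{\omega\le R\}$. Staffilani and Tran \cite{ST1} treated convex dispersion relations for which $\mho=|k|/\omega'(|k|)$ is increasing, such as $|k|^\alpha$ with $1<\alpha\le2$. They constructed global solutions and showed that
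\begin{equation}\label{cascade}
\lim_{t\to\infty}\int_{|k|\le\mathfrak R}\omega f(t,k)\dd k=0\qquad\text{for all }\mathfrak R>0,
\end{equation}
provided that the support of $f_0$ contains a neighborhood of the origin (any open set suffices if $\omega=|k|^2$). Their theorem gives no rate. The range $\alpha>2$ is left aside in \cite{ST1,ST2}, where a different behavior is anticipated.

We prove \eqref{cascade} with no condition on the support and no monotonicity of $\mho$, in the quantitative form
\begin{equation}\label{rate}
\int_{\mathbb R^3}\min\{\omega,R\}f(t,k)\dd k\le\fC\Big(\frac{R^2}t\Big)^\theta,\qquad R\ge1,\ t>0 .
\end{equation}
All the powers $\omega=|k|^\alpha$, $\alpha\ge1$, are covered. Under one more assumption on $\omega$ near the origin, which for powers means $\alpha<3$, we show that the scale $R\sim\sqrt t$ is optimal. For the dispersion relations of \cite{ST1} we also find the best exponent in \eqref{rate}, which is $\theta=1/2$.

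The arguments of \cite{EV,ST1} rest on the fact that $\int\phi(\omega)f\dd k$ increases in time for every convex $\phi$. The pointwise inequality behind this fact fails for $\alpha>2$. We replace it in three steps. First, we build one convex function, of subcubic growth, for which the inequality survives. Second, we truncate this function at a frequency $R(t)$ which solves an ordinary differential equation backward in time, so that the motion of $R(t)$ absorbs the truncation error. The resulting dissipation forces the solution to be close, most of the time, to a Dirac mass in the frequency variable. Third, we exclude Dirac masses at positive frequencies, by showing that near them the mass at lower frequencies grows exponentially.

Several ingredients come from earlier work. The symmetrized weak formulation and the use of convex test functions go back to \cite{EV,EV2} and to Lu \cite{Lu}. Gronwall inequalities for convex cutoffs near the origin appear in \cite{Lu,CL}. The idea of carrying positivity to the origin along a finite chain of collisions is taken from \cite{ST1}.

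We close with a short account of related results. Kierkels and Vel\'azquez \cite{KV} found self-similar solutions of a quadratic model for the long time dynamics when $\omega=|k|^2$. Finite time condensation for the dispersion relations of \cite{ST1} is studied in \cite{ST2}, and finite time cascades for mixed 3- and 4-wave equations in \cite{ST3}. Luo and Liu \cite{LL} obtained an algebraic rate of condensation for $\omega=|k|^2$ with a quasilinear interaction coefficient; convex test functions are still monotone in their setting. For the local theory of \eqref{4wave} we refer to \cite{GIT} and, for $|k|^\alpha$ with $1\le\alpha\le5$, to \cite{Z}. The derivation of \eqref{4wave} from the cubic Schr\"odinger equation is carried out in \cite{DH}.

\section{The Settings}
Let $\omega\in C([0,\infty))\cap C^1((0,\infty))$ be convex, with $\omega(0)=0$ and $\omega'>0$. We denote its inverse by $\kappa$, and we view $\mho=|k|/\omega'(|k|)$ as a function of the frequency $x=\omega(|k|)$, so that $\mho=\kappa\kappa'$. Throughout the paper we assume:
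\begin{itemize}
\item[(A1)] $|k|^{-B}\omega'(|k|)$ is nonincreasing for some $B\ge1$;
\item[(A2)] $x^\beta\mho(x)$ is nondecreasing on $[x_*,\infty)$ for some $\beta\in(0,1)$ and $x_*>0$.
\end{itemize}
For some statements we also need:
\begin{itemize}
\item[(A3)] $\kappa\mho=|k|^2/\omega'(|k|)$ is nondecreasing near the origin and tends to $0$ there.
\end{itemize}

\begin{remark}
If $\mho$ is nondecreasing, as in \cite{ST1}, all three assumptions hold. For $\omega=|k|^\alpha$ we have $\mho=\frac1\alpha x^{2/\alpha-1}$, so (A1) and (A2) hold for every $\alpha\ge1$, and (A3) holds for $\alpha<3$. More generally, (A1) and (A2) hold whenever $\omega\in C^2((0,\infty))$ and $|k|\omega''/\omega'$ is bounded and has a limit at infinity. Indeed, if this limit is $\alpha-1$, then $x\mho'/\mho\to2/\alpha-1>-1$. The Bogoliubov law $\sqrt{|k|^2+|k|^4}$ and the Bohm--Pines law $|k|^2+|k|^4$ satisfy (A1)--(A3).
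\end{remark}

Since solutions may condense in finite time \cite{EV,ST2}, we work with measures. The unknown $g_t$ stands for the image of $f(t,k)\dd k$ under $\omega$. For an ordered triple $0\le x\le y\le z$ we always write
\[
h=y-x,\qquad \ell=z-y,\qquad w=x-\ell,\qquad\text{so that }z-h=x+\ell .
\]
We define
\begin{align*}
\Delta^+\phi&=\phi(z+h)-\phi(z)-\phi(y)+\phi(x),\\
\Delta^-\phi&=\phi(z)-\phi(z-h)-\phi(y)+\phi(x),\\
\Delta^0\phi&=\phi(z)-\phi(y)-\phi(x)+\phi(w)\qquad(w>0),
\end{align*}
and $\LL=\LL_1+\LL_0$, where
\begin{equation}\label{L}
\LL_1\phi=\frac{\mho(z+h)\Delta^+\phi-\mho(z-h)\Delta^-\phi}{\kappa(y)\kappa(z)},\qquad
\LL_0\phi=\frac{\kappa(w)\mho(w)}{\kappa(x)\kappa(y)\kappa(z)}\,\Delta^0\phi\,\mathbf 1_{w>0}.
\end{equation}
We set $\LL_1\phi=0$ if $y=0$, and we omit the term with $\Delta^-\phi$ if $z=h$. We denote by $G_t$ the image of $\frac16g_t^{\otimes3}$ under increasing rearrangement. On the set of ordered triples, $\frac16g_t^{\otimes3}\le G_t\le g_t^{\otimes3}$. Finally, for $\phi\in C^2_c([0,\infty))$ let
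\[
S_w\phi(a,b)=\frac{\phi(w+a+b)-\phi(w+a)-\phi(w+b)+\phi(w)}{\min\{a,1\}\min\{b,1\}} .
\]
Writing the numerator as an integral of $\phi'$ or $\phi''$ when $a$ or $b$ is at most $1$, we see that $S_w\phi$ extends continuously to $(w,a,b)\in[0,\infty]^3$, with $|S_w\phi|\le4\|\phi\|_{C^2}$.

Let $f_0\ge0$ be a radial function with
\begin{equation}\label{data}
\M=\int_{\mathbb R^3}f_0\dd k\in(0,\infty),\qquad \E=\int_{\mathbb R^3}\omega f_0\dd k<\infty,
\end{equation}
and let $g_0$ be the image of $f_0\dd k$ under $\omega$. It is absolutely continuous.

\begin{definition}\label{Def}
A measurable family $(g_t)_{t\ge0}$ of nonnegative measures on $[0,\infty)$, with mass $\M$ and with $\int x\dd g_t\le\E$, is a \emph{generalized solution} of \eqref{4wave} if there is a nonnegative Radon measure $\lambda$ on $[0,\infty)\times[0,\infty]^2$ such that
\begin{equation}\label{weak}
\int\phi\dd g_t=\int\phi\dd g_0+\int_0^t\!\!\int\LL\phi\dd G_s\dd s+\int_{[0,t)\times[0,\infty]^2}S_0\phi\dd\lambda
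\end{equation}
for all $t\ge0$ and $\phi\in C^2_c([0,\infty))$, with absolutely convergent integrals. It is a \emph{weak solution} if $\lambda=0$.
\end{definition}

With $\lambda=0$, \eqref{weak} is the formulation used in \cite[Sections 4 and 5]{ST1}, and in \cite{EV} for an interacting condensate. The defect measure $\lambda$ counts collisions with an outgoing wave exactly at the origin. It is needed only when (A3) fails.

From now on $c,C$ denote positive constants depending only on $\omega$, and $\fc,\fC$ positive constants depending only on $\omega$ and $f_0$.

\begin{theorem}\label{Main}
Assume {\rm(A1)}, {\rm(A2)} and \eqref{data}.
\begin{itemize}
\item[(I)] There is $\theta>0$, depending only on $\omega$, such that every generalized solution, and in particular every weak solution, satisfies
\begin{equation}\label{MainI}
\int\min\{x,R\}\dd g_t\le\fC\Big(\frac{R^2}t\Big)^\theta\qquad\text{for all }R\ge1,\ t>0 .
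\end{equation}
Hence \eqref{cascade} holds, and $g_t\to\M\delta_0$ narrowly.
\item[(II)] The truncated equations \eqref{trunc} have global solutions. Every subsequence of them has a further subsequence converging to a generalized solution. Under {\rm(A3)} the limit is a weak solution.
\item[(III)] Under {\rm(A3)}, every weak solution conserves the energy and satisfies
\begin{equation}\label{MainIII}
\int_{x>R}x\dd g_t\le2\int_{x>R/4}x\dd g_0+\frac{\fC t}{R^2}\qquad\text{for all }R\ge1,\ t\ge0 .
\end{equation}
Consequently
\begin{equation}\label{window}
\lim_{K\to\infty}\ \liminf_{t\to\infty}\int_{\sqrt t/K\le x\le K\sqrt t}x\dd g_t=\E .
\end{equation}
\item[(IV)] If $\mho$ is nondecreasing, every weak solution satisfies
\[
\fc\,t^{-1/2}\le\int\min\{x,1\}\dd g_t\le\fC\,t^{-1/2}\qquad\text{for all }t\ge1 .
\]
Thus \eqref{MainI} holds with $\theta=1/2$, and with no larger exponent.
\end{itemize}
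\end{theorem}

\begin{remark}
The following points are left open. For $\omega=|k|^\alpha$ with $\alpha\ge3$, we do not prove that $\lambda=0$ in (II). The class of generalized solutions is large, and we use it only as an envelope containing all weak solutions and all limits of \eqref{trunc}. Outside (IV) we do not claim that $\theta$ is optimal. Concave dispersion relations and non-radial data are not treated. On the other hand, the theorem does not extend to all initial measures, because every Dirac mass is stationary.
\end{remark}

\subsection{The collision operator on ordered triples}
We first recall how \eqref{weak} arises. If $x_1+x_2=x_3+x_4$, the concavity of $\kappa$ shows that the largest and the smallest of the numbers $\kappa(x_j)$ add up to at most the sum of the other two. In that case $\int_0^\infty s^{-2}\prod_j\sin(\kappa(x_j)s)\dd s=\frac\pi4\min_j\kappa(x_j)$. Integrating out the angles as in \cite[Section 2.1]{ST1}, we find that $\int\mathcal Q[f]\phi(\omega)\dd k$ equals
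\[
\frac12\iiint_{x_4>0}\frac{\mho(x_4)\min_j\kappa(x_j)}{\kappa(x_1)\kappa(x_2)\kappa(x_3)}\big[\phi(x_3)+\phi(x_4)-\phi(x_1)-\phi(x_2)\big]\dd g^{\otimes3},
\]
where $x_4=x_1+x_2-x_3$. According to whether $x_3$ is $x$, $y$ or $z$, we have $x_4=z+h$, $z-h$ or $w$. Symmetrization therefore gives $\int\LL\phi\dd G$.

Let $\nu=1/(B+1)\le1/2$. Convexity and (A1) give $\omega\le|k|\omega'\le(B+1)\omega$, that is, $\nu\le x\kappa'/\kappa\le1$. Moreover $\mho/\kappa$ is nonincreasing and $\kappa^{B-1}\mho$ is nondecreasing. Hence, for $0<a\le b$,
\begin{equation}\label{basic}
\frac ab\le\frac{\kappa(a)}{\kappa(b)}\le\Big(\frac ab\Big)^\nu,\qquad
\nu\,\frac{\kappa(a)^2}a\le\mho(a)\le\frac{\kappa(a)^2}a,\qquad
\Big(\frac ab\Big)^B\le\frac{\mho(b)}{\mho(a)}\le\frac ba .
\end{equation}
In pointwise estimates on $\LL_1$ we may assume $0<h<z$, since the other cases are trivial or follow by continuity. We write
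\begin{equation}\label{split}
\LL_1\phi=W\,\big[\Delta^{\rm s}\phi-\varrho\,\Delta^*\phi\big],
\end{equation}
where
\begin{gather*}
W=\frac{\mho(z+h)}{\kappa(y)\kappa(z)},\qquad\varrho=\frac{z-h}{2h}\Big(\frac{\mho(z-h)}{\mho(z+h)}-1\Big),\\
\Delta^{\rm s}\phi=\Delta^+\phi-\Delta^-\phi,\qquad\Delta^*\phi=\frac{2h}{z-h}\Delta^-\phi .
\end{gather*}
Note that
\begin{equation}\label{repr}
\Delta^{\rm s}\phi=\int_0^h\!\!\int_0^h\phi''(z-h+s+u)\dd s\dd u,\qquad
\Delta^-\phi=\int_0^h\!\!\int_0^\ell\phi''(x+s+u)\dd s\dd u .
\end{equation}
If $\mho$ is nondecreasing, then $\varrho\le0$ and $\LL_1\phi\ge0$ for all convex $\phi$. For $\omega=|k|^\alpha$ with $\alpha>2$ we have $\varrho>0$ instead.

\begin{lemma}\label{Kernel}
The following estimates hold.
\begin{itemize}
\item[(a)] $\dfrac\nu{2z}\le W\le\dfrac2y$ and $\dfrac{\ell\,\mho(z-h)}{\kappa(y)\kappa(z)}\le\dfrac zy\Big(\dfrac\ell z\Big)^{2\nu}$.
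\item[(b)] There are $C_0,X\ge1$ such that $|\varrho|\le C_0$ everywhere and $\varrho\le\beta$ for $z\ge X$.
\item[(c)] For $\phi\in C^2$, $\LL_1\phi$ is continuous and $|\LL_1\phi|\le C\min\{\|\phi'\|_\infty,y\|\phi''\|_\infty\}$. If $\phi$ is convex, then $\LL_1\phi\ge-C\Delta^-\phi/(z-h)$, $\LL_0\phi\ge0$ and $S_w\phi\ge0$.
\item[(d)] For $w>0$, $|\LL_0\phi|\le4\|\phi\|_\infty/w$ and $\LL_0\phi=\Omega\,S_w\phi(\ell,\ell+h)$, with $0\le\Omega\le1/w$ independent of $\phi$. Under {\rm(A3)}, $\Omega\to0$ uniformly as $w\to0$, and $|\LL_0\phi|\le C(1+x)y\|\phi''\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bounds on $W$ follow from \eqref{basic} and $z\le z+h\le2z$. Also
\[
\ell\,\mho(x+\ell)\le\frac\ell{x+\ell}\Big(\frac{x+\ell}z\Big)^{2\nu}\kappa(z)^2\le\Big(\frac\ell z\Big)^{2\nu}\kappa(z)^2,
\]
and $\kappa(z)/\kappa(y)\le z/y$.

(b) If $h\le z/2$, the last estimate in \eqref{basic} bounds $|\varrho|$. If $h\ge z/2$, the second one gives
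\[
-\frac12\le\varrho\le\frac3{2\nu}\,\frac{\kappa(z-h)^2}{\kappa(z)^2}.
\]
This bounds $|\varrho|$, and it shows that $\varrho\le\beta$ if $z-h\le x_*$ and $z$ is large. If $z-h\ge x_*$, then (A2) gives $\mho(z-h)/\mho(z+h)\le(1+\frac{2h}{z-h})^\beta\le1+\beta\frac{2h}{z-h}$.

(c) Since $\ell\le z-h$, \eqref{repr} gives $|\Delta^{\rm s}\phi|+|\Delta^*\phi|\le C\min\{h\|\phi'\|_\infty,h^2\|\phi''\|_\infty\}$. Now use \eqref{split}, (a), (b) and $h\le y$. The resulting bound gives continuity at $y=0$, and (a) gives continuity at $z=h$. For convex $\phi$, all the differences $\Delta^{\rm s}\phi,\Delta^\pm\phi,\Delta^0\phi$ are nonnegative, which proves the rest.

(d) The coefficient of $\Delta^0\phi$ in \eqref{L} is at most $1/w$ by \eqref{basic}, and $\Omega$ is this coefficient times $\min\{\ell,1\}\min\{\ell+h,1\}$. Note that $\ell<x$ and $\ell+h<y$ when $w>0$. Suppose that $\kappa\mho$ is nondecreasing on $(0,x_1]$. For $x\le x_1$ we have $\kappa(w)\mho(w)\le\kappa(x)^3/x$, hence $\Omega\le\min\{y,1\}(x/y)^{2\nu}\le x_1^{2\nu}$. For $x\ge x_1$ we have $\Omega\le\kappa(w)\mho(w)/\kappa(x_1)^3$. As $x_1$ can be taken arbitrarily small, $\Omega\to0$ uniformly. For $x\ge x_1$ we also have $\kappa(w)\mho(w)\le\kappa(x)^3/x_1$. So the coefficient of $\Delta^0\phi$ is always at most $C(1+x)/x$, while $|\Delta^0\phi|\le xy\|\phi''\|_\infty$.
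\end{proof}

\section{Instability of Dirac masses and positivity near the origin}
For $r>0$ and a generalized solution $g$ we set
\[
\chi_r(x)=(1-x/r)_+^3,\qquad m_r(t)=\int\chi_r\dd g_t .
\]
By \eqref{repr} and $\chi_r''\ge\frac32r^{-2}$ on $[0,3r/4]$,
\begin{equation}\label{Schi}
S_w\chi_r\ge3/32\qquad\text{for }r\le1,\ w\le r/4 .
\end{equation}

\subsection{Two pointwise inequalities}
The second inequality below says that two nearby frequencies above $r$ amplify the mass below $r$.

\begin{lemma}\label{Chi}
For all $r>0$ we have
\begin{equation}\label{chia}
\LL_1\chi_r\ge-\frac Cr\chi_r(x).
\end{equation}
If $\ell\le\varepsilon r$ with $\varepsilon\le1/4$, then
\begin{equation}\label{chib}
\LL\chi_r\ge W\Delta^+\chi_r-\frac{C\varepsilon^{2\nu}}r\chi_r(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\Delta^-\chi_r\le\min\{\chi_r(x),\,3\ell/r,\,6h\ell/r^2\}$. There are two cases.

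{\it Case 1: $x\le r/2$.} Here $\chi_r(x)\ge1/8$, and \eqref{chia} follows from Lemma \ref{Kernel}(c) and $\ell\le z-h$. If $\ell\le\varepsilon r$, Lemma \ref{Kernel}(a) gives
\[
\frac{\mho(z-h)\Delta^-\chi_r}{\kappa(y)\kappa(z)}\le\frac6r\min\Big\{1,\frac yr\Big\}\frac zy\Big(\frac\ell z\Big)^{2\nu}\le\frac{C\varepsilon^{2\nu}}r .
\]
In the last step we use $2\nu\le1$ if $z\le r$, and $z/y\le4/3$ if $z\ge r$. Since $\LL_0\chi_r\ge0$, this proves \eqref{chib}.

{\it Case 2: $x\ge r/2$.} Now \eqref{chia} follows from Lemma \ref{Kernel}(c) and $z-h\ge r/2$. If $\ell\le\varepsilon r$, then $w>0$, and
\[
\Delta^0\chi_r-\Delta^-\chi_r=\chi_r(x+\ell)+\chi_r(x-\ell)-2\chi_r(x)\ge0 .
\]
By \eqref{basic},
\[
\frac{\kappa(w)\mho(w)}{\kappa(x)}\ge\frac{(x-\ell)^2}{x(x+\ell)}\,\mho(x+\ell)\ge(1-6\varepsilon)\mho(x+\ell),\qquad
\frac{\mho(x+\ell)}{\kappa(y)\kappa(z)}\le\frac1x\le\frac2r .
\]
Thus $\LL_0\chi_r$ cancels the negative term of $\LL_1\chi_r$, up to an error of at most $12\varepsilon\chi_r(x)/r$.
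\end{proof}

\subsection{A lower bound for the mass near the origin}
Let
\[
P_r(t)=\int_0^t\!\!\int\LL_0\chi_r\dd G_s\dd s+\int_{[0,t)\times[0,\infty]^2}S_0\chi_r\dd\lambda .
\]
This function is nondecreasing, and $m_r-P_r$ is Lipschitz. By \eqref{chia} and Gronwall's lemma,
\begin{equation}\label{gron}
e^{\fC(t-s)/r}m_r(t)\ge m_r(s)+P_r(t)-P_r(s),\qquad 0\le s\le t .
\end{equation}

\begin{proposition}\label{Pos}
There is $r_0>0$, depending only on $\omega$ and $f_0$, such that $m_r(1)\ge\exp(-r^{-2})$ for all $r\le r_0$.
\end{proposition}

\begin{proof}
Let $r$ be small and $\tau=r^4$. If $P_r(\tau)\ge\tau$, the claim follows from \eqref{gron}. We therefore assume $P_r(\tau)\le\tau$.

{\it Step 1: Two intervals keep their mass.} Fix a Lebesgue point $z_0>0$ at which the density of $g_0$ is positive. Let
\[
I_1=[z_0,z_0+r/8],\qquad I_2=[z_0+3r/8,z_0+r/2].
\]
There are functions $0\le\phi_i\le\mathbf 1_{I_i}$ with $\|\phi_i\|_{C^2}\le Cr^{-2}$ and $\int\phi_i\dd g_0\ge\fc r$. We insert $\phi_i$ in \eqref{weak}. Lemma \ref{Kernel} gives $|\LL_1\phi_i|\le Cr^{-2}$, and $|\LL_0\phi_i|\le16/r$ where $w\ge r/4$. For $w\le r/4$, \eqref{Schi} gives $|S_w\phi_i|\le Cr^{-2}S_w\chi_r$. Hence, for $t\le\tau$,
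\[
\Big|\int\phi_i\dd g_t-\int\phi_i\dd g_0\Big|\le\fC r^{-2}\big(\tau+P_r(\tau)\big)\le\fC r^2 .
\]
So $g_t(I_i)\ge\fc r$ on $[0,\tau]$.

{\it Step 2: A chain of collisions.} Let $r\le\rho\le z_0$ and $\rho'=\min\{\rho+r/8,z_0\}$. Take $x\in[3r/4,\rho']$, $y\in I_1$ and $z\in I_2$. Then $r/4\le\ell\le r/2$ and $w\ge r/4$. Therefore
\[
\Delta^0\chi_\rho=\chi_\rho(x-\ell)-\chi_\rho(x)\ge\Big(\frac r{8z_0}\Big)^3,\qquad
\kappa(w)\mho(w)\ge\nu\frac{\kappa(w)^3}w\ge\fc r^2 ,
\]
and $\LL_0\chi_\rho\ge\fc r^5$. Since $g_s([3r/4,\rho'])\ge m_{\rho'}(s)-64m_\rho(s)$, Step 1 yields
\[
P_\rho(t)\ge\fc r^7\int_0^t\big(m_{\rho'}(s)-64m_\rho(s)\big)\dd s,\qquad t\le\tau .
\]
By \eqref{gron}, both $P_\rho(t)$ and $m_\rho(s)$ are at most $2m_\rho(t)$ for $s\le t\le\tau$. Hence, for small $r$,
\[
m_\rho(t)\ge r^8\int_0^tm_{\rho'}(s)\dd s,\qquad t\le\tau .
\]
Starting from $\rho=r$, we reach $z_0$ after $n\le\fC/r$ steps, and $m_{z_0}\ge m_{z_0}(0)/2>0$ on $[0,\tau]$. Thus $m_r(\tau)\ge\fc\,(r^8\tau)^n/n!$. One more use of \eqref{gron} gives $m_r(1)\ge\exp(-\fC r^{-1}\log(1/r))$, which is stronger than the claim.
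\end{proof}

\section{Global existence}
Let $\zeta_n(u)=\min\{1,nu\}$. The truncated equation is
\begin{equation}\label{trunc}
\frac{\mathrm d}{\mathrm dt}\int\phi\dd g^n_t=\int\big(\LL^n_1\phi+\zeta_n(w)\LL_0\phi\big)\dd G^n_t,\qquad g^n_0=g_0,
\end{equation}
where
\[
\LL_1^n\phi=\zeta_n(y)\,\frac{\mho(z+h)\Delta^+\phi-\zeta_n(z-h)\mho(z-h)\Delta^-\phi}{\kappa(y)\kappa(z)} .
\]

\begin{proposition}\label{Exist}
Equation \eqref{trunc} has a global nonnegative solution with mass $\M$ and energy $\E$. Every subsequence of $(g^n)$ has a further subsequence which converges narrowly, for all $t$ outside a countable set, to a generalized solution. Under {\rm(A3)} the limit is a weak solution.
\end{proposition}

\begin{proof}
{\it Step 1: The truncated equation.} The coefficients of $\Delta^+\phi$, $\Delta^-\phi$ and $\Delta^0\phi$ in \eqref{trunc} are at most $2n$ in absolute value. For the second one, we use $\mho(z-h)/\kappa(z)\le\kappa(z-h)/(z-h)$ together with
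\[
\zeta_n(u)\frac{\kappa(u)}u\le n\kappa(1/n),\qquad\frac{\zeta_n(u)}{\kappa(u)}\le\frac1{\kappa(1/n)} .
\]
So \eqref{trunc} reads $\partial_tg=\mathcal I_n(g)$, where $\mathcal I_n$ is a bounded cubic map on the space of measures with norm $\|g\|=\int(1+x)\dd|g|$. The negative terms of $\Delta^+\phi$, $-\Delta^-\phi$ and $\Delta^0\phi$ are located at $x$, $y$ or $z$. Hence $\mathcal I_n(g)\ge-Cn\|g\|^2g$ for $g\ge0$, and Picard iteration with an integrating factor gives a local nonnegative solution. The test functions $1$ and $x$ show that mass and energy are conserved, so the solution is global.

{\it Step 2: Compactness.} By Lemma \ref{Kernel}(a),(c) and $|\Delta^-\phi|\le h\ell\|\phi''\|_\infty$,
\begin{equation}\label{L1n}
|\LL_1^n\phi-\LL_1\phi|\le C\|\phi''\|_\infty(1+z)\,n^{-2\nu}.
\end{equation}
In particular $\int\LL_1^n\phi\dd G_t^n$ is bounded uniformly in $n$ and $t$. Let $\Lambda^n$ be the image of $\zeta_n(w)\Omega\,\mathbf 1_{w>0}\dd G^n_t\dd t$ in the variables $(t,w,\ell,\ell+h)\in[0,\infty)\times[0,\infty]^3$. The mass of $\Lambda^n$ over $\{t\le T\}$ is at most $\fC(1+T)$. On $\{w\le1/4\}$ this follows by testing with $\chi_1$ and using \eqref{Schi}, and on $\{w\ge1/4\}$ it follows from $\Omega\le4$.

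Therefore, for each $\phi\in C_c^2$, the functions $t\mapsto\int\phi\dd g_t^n$ have uniformly bounded variation on $[0,T]$. The energy bound gives tightness. By Helly's theorem and a diagonal argument, along a subsequence $g_t^n\to g_t$ narrowly for every $t$, and $\Lambda^n\to\Lambda$ vaguely. The limit $g_t$ has mass $\M$ and energy at most $\E$.

{\it Step 3: The limit.} The terms with $\LL_1^n$ converge by \eqref{L1n} and Lemma \ref{Kernel}(c). If $\vartheta(w)$ is bounded and continuous and vanishes for $w$ below some positive number, then $\vartheta\,\Omega$ and $\vartheta\LL_0\phi$ are bounded and continuous. Letting $\vartheta\uparrow\mathbf 1_{w>0}$, we find that $\Omega\,\mathbf 1_{w>0}$ is integrable for $\mathrm dG_t\dd t$ on bounded time intervals, and that the part of $\Lambda$ on $\{w>0\}$ produces the term $\LL_0\phi$ in \eqref{weak}. Let $\lambda$ be the part of $\Lambda$ on $\{w=0\}$. Then \eqref{weak} holds at every $t$ which is not an atom of the time marginal of $\Lambda$. At the countably many remaining times $t>0$ we replace $g_t$ by its left limit. Under (A3), Lemma \ref{Kernel}(d) shows that $\lambda=0$.
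\end{proof}

\section{Transfer of energy towards large wavenumbers}
We begin with the function that replaces the convex test functions of \cite{EV,ST1}.

\begin{lemma}\label{Psi}
There are $L\ge1$, $\sigma\in(0,1/2]$ and $\psi\in C^2([0,\infty))$, depending only on $\omega$, with the following properties. We have $\psi(0)=\psi'(0)=0$, the function $\psi''$ is nondecreasing,
\begin{equation}\label{psisize}
c\min\{u^L,u^{1-\sigma}\}\le\psi''(u)\le C\min\{u^L,u^{1-\sigma}\},
\end{equation}
and
\begin{equation}\label{psipos}
\LL_1\psi\ge c\,h^2\,\frac{\psi''(z)}z .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N\phi=\Delta^{\rm s}\phi-\varrho\Delta^*\phi$. By \eqref{split} and Lemma \ref{Kernel}(a), for \eqref{psipos} it suffices to show that $\mathcal N\psi\ge c\,h^2\psi''(z)$. By \eqref{repr},
\begin{equation}\label{pert}
|\mathcal N\phi|\le(1+2C_0)\,h^2\sup_{[0,2z]}|\phi''| .
\end{equation}
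Let $p_q$ be the function with $p_q''(u)=u^q$ and $p_q(0)=p_q'(0)=0$. Again by \eqref{repr}, $\Delta^{\rm s}p_q\ge\frac12h^2z^q$.

{\it Step 1: A high power works for all $z$.} We have $\Delta^-p_q\le\min\{h,\ell\}\,p_q'(z)$. Considering the cases $h\le z/2$ and $h\ge z/2$, we see that $\min\{h,\ell\}/(z-h)\le2h/z$. Hence $\Delta^*p_q\le4h^2z^q/(q+1)$. With $L=16C_0$ we obtain $\mathcal Np_L\ge\frac14h^2z^L$.

{\it Step 2: Every $q\ge1$ works for $z\ge X$.} Let $J_q(u)=\int_u^{u+h}s^q\dd s$. Then
\[
\Delta^+p_q=\int_x^zJ_q(u)\dd u,\qquad\Delta^-p_q=\int_x^{z-h}J_q(u)\dd u .
\]
Since $s^q$ is convex, $J_q(u)\le\frac h2(u^q+(u+h)^q)$. Therefore
\[
(u+h/2)J_q'(u)-J_q(u)\ge u(u+h)^q-(u+h)u^q\ge0 ,
\]
which means that $J_q/J_1$ is nondecreasing. It follows that $\Delta^+p_q\,\Delta^-p_1\ge\Delta^-p_q\,\Delta^+p_1$. For $q=1$ we compute
\begin{gather*}
\Delta^+p_1=\tfrac h2(z-x)(z+y),\qquad\Delta^-p_1=\tfrac h2(z-y)(z+x),\\
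(z-h)\Delta^+p_1-(z+h)\Delta^-p_1=xyh^2\ge0 .
\end{gather*}
Hence $(z-h)\Delta^+p_q\ge(z+h)\Delta^-p_q$, that is, $\Delta^*p_q\le\Delta^{\rm s}p_q$. By Lemma \ref{Kernel}(b), $\mathcal Np_q\ge\frac{1-\beta}2h^2z^q$ for $z\ge X$.

{\it Step 3: A slowly varying exponent.} Define
\[
\psi''(u)=\exp\int_0^{\log u}e(s)\dd s,\qquad e(s)=\max\big\{1-\sigma,\ L-\sigma(s-\log(2X))_+\big\}.
\]
Then $\psi''$ is nondecreasing, equals $u^L$ on $[0,2X]$, and satisfies \eqref{psisize}. Step 1 settles the case $z\le X$. For $z\ge X$ let $q=\max\{1,e(\log z)\}\in[1,L]$. Then $|e(\log z+s)-q|\le\sigma(1+|s|)$. Moreover, for $v\le1$, both $\psi''(vz)/\psi''(z)$ and $v^q$ are at most $v^{1/2}$. Consequently
\[
\sup_{z\ge X}\ \sup_{0\le v\le2}\Big|\frac{\psi''(vz)}{\psi''(z)}-v^q\Big|\longrightarrow0\qquad\text{as }\sigma\to0 .
\]
We apply Step 2 to $\psi''(z)z^{-q}p_q$, and \eqref{pert} to the difference between this function and $\psi$. For small $\sigma$ we get $\mathcal N\psi\ge\frac{1-\beta}4h^2\psi''(z)$.
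\end{proof}

We now truncate $\psi$. Fix a nonincreasing $F\in C^1([0,\infty))$ with $F(s)=1-s$ on $[0,1/2]$ and $F=0$ on $[1,\infty)$. For $R\ge1$ let
\[
a_R(x)=\int_0^xF\Big(\frac{\psi'(u)}{\psi'(R)}\Big)\dd u,\qquad\phi_R=a_R(R)-a_R,\qquad A_R(t)=\int a_R\dd g_t .
\]
Then $\phi_R\in C^2_c([0,\infty))$ is convex and nonincreasing, with $|\phi_R'|\le1$ and $0\le\phi_R\le R$. Since $\psi'$ is convex, $\psi'\le\psi'(R)/2$ on $[0,R/2]$. On this interval $\phi_R-\psi/\psi'(R)$ is therefore affine, and
\begin{equation}\label{aR}
\tfrac14\min\{x,R\}\le a_R(x)\le\min\{x,R\}\qquad\text{for all }x\ge0 .
\end{equation}
We also have
\begin{equation}\label{daR}
c\,\mathbf 1_{x>R/4}\le\partial_Ra_R(x)=\frac{\psi''(R)}{\psi'(R)^2}\int_0^x\Big|F'\Big(\frac{\psi'(u)}{\psi'(R)}\Big)\Big|\psi'(u)\dd u\le C,
\end{equation}
because, by \eqref{psisize}, $\psi(R/4)\psi''(R)/\psi'(R)^2\ge c$ and $R\psi''(R)/\psi'(R)\le C$. The dissipation is
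\[
\mathcal D_R(t)=\frac1{R^2}\int_{z\le R/4}\min\{z,1\}^L\Big(\frac Rz\Big)^\sigma h^2\dd G_t .
\]

\begin{lemma}\label{Curve}
There is $\Gamma\ge1$, depending only on $\omega$, with the following property. Let $g$ be a generalized solution, $T>0$ and $R_T\ge1$. There is a Lipschitz function $R(t)$ on $[0,T]$ such that $\mathcal A(t)=A_{R(t)}(t)$ satisfies
\begin{equation}\label{Req}
R(t)^2=R_T^2+2\Gamma\M\int_t^T\mathcal A(s)\dd s
\end{equation}
and, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{mono}
\mathcal A(t_1)-\mathcal A(t_2)\ge\int_{t_1}^{t_2}\Big[c\,\mathcal D_{R(t)}(t)+\frac{\M\mathcal A(t)}{R(t)}\,g_t\big((R(t)/4,\infty)\big)\Big]\dd t .
\end{equation}
In particular $\mathcal A$ is nonincreasing.
\end{lemma}

\begin{proof}
{\it Step 1: Fixed $R$.} If $z\le R/4$, then $\LL_1\phi_R=\LL_1\psi/\psi'(R)$. As $\psi'(R)\le CR^{2-\sigma}$, Lemma \ref{Psi} bounds this from below by $c\,h^2R^{-2}\min\{z,1\}^L(R/z)^\sigma$.

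If $z>R/4$, we use Lemma \ref{Kernel}(c) and $\Delta^-\phi_R\le\min\{h,\ell,R\}$. For $h\le z/2$ we have $z-h\ge R/8$. For $h\ge z/2$ we have $y\ge R/8$ and $\Delta^-\phi_R\le z-h$. In both cases $\LL_1\phi_R\ge-C\min\{y,R\}/R$. With \eqref{aR}, this gives
\begin{equation}\label{fixedR}
\int\LL_1\phi_R\dd G_t\ge c\,\mathcal D_R(t)-C\,\frac{\M A_R(t)}R\,g_t\big((R/4,\infty)\big).
\end{equation}

{\it Step 2: Moving $R$.} The function $A_R(t)$ is bounded by $\E$, measurable in $t$, and Lipschitz in $R$ by \eqref{daR}. So \eqref{Req} has a solution, and $\dot R=-\Gamma\M\mathcal A/R$. The terms $\LL_0\phi_R$ and $S_0\phi_R$ in \eqref{weak} are nonnegative. Therefore
\[
\mathcal A(t_1)-\mathcal A(t_2)\ge\int_{t_1}^{t_2}\Big[\int\LL_1\phi_{R(t)}\dd G_t+\frac{\Gamma\M\mathcal A(t)}{R(t)}\int(\partial_Ra_R)|_{R=R(t)}\dd g_t\Big]\dd t .
\]
To justify this, we freeze $R$ on the intervals of a partition of $[t_1,t_2]$ and let the mesh tend to zero. Dominated convergence applies, because $\LL_1\phi_R$ and $\partial_Ra_R$ are bounded and continuous, and $g_t$ is narrowly continuous outside a countable set of times. For large $\Gamma$, \eqref{mono} now follows from \eqref{daR} and \eqref{fixedR}.
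\end{proof}

Next we show that, most of the time, at least half of the mass is close to the origin. Let
\[
N=(L+2)(1+1/\nu)+8,\qquad\gamma=\frac\sigma{8N}.
\]

\begin{proposition}\label{Average}
Let $g$ be a generalized solution, let $T\ge\fC$, and put $r=T^{-\gamma}$. Then the set
\[
\mathcal B=\big\{t\in[0,T]:\ g_t([0,2r])<\M/2\big\}
\]
has Lebesgue measure $|\mathcal B|\le\fC rT$.
\end{proposition}

\begin{proof}
Put $\eta=r^2$, $\varepsilon=r^{1/\nu}$, $\delta=\varepsilon r$ and $Z=\E/\eta$. For large $T$ we have $Z\le\sqrt T/4$, $\eta<\M/6$, $\varepsilon\le1/4$ and $r\le r_0$.

{\it Step 1: The exceptional times.} We apply Lemma \ref{Curve} with $R_T=\sqrt T$. Then $\sqrt T\le R(t)\le\fC\sqrt T$ and $\int_0^T\mathcal D_{R(t)}\dd t\le C\E$. Hence
\[
\int_0^T\!\!\int_{\delta\le z\le Z}h^2\dd G_t\dd t\le\fC\,\delta^{-L}Z^\sigma T^{1-\sigma/2}.
\]
Let $\mathcal X$ be the set of $t\in[0,T]$ for which the inner integral exceeds $\eta^3\delta^2/12$. Since $T^{-\sigma/2}=r^{4N}$,
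\begin{equation}\label{X}
|\mathcal X|\le\fC\,r^{-N}T^{1-\sigma/2}\le\fC r^2T .
\end{equation}

{\it Step 2: Concentration at the other times.} Let $t\notin\mathcal X$ and
\[
x_0=\inf\{u:\ g_t([0,u])\ge\eta\},\qquad I=[x_0,x_0+\delta].
\]
Then $g_t([0,x_0))\le\eta\le g_t([0,x_0])$, and $x_0\le2\E/\M$ by the energy bound. The triples with $x\le x_0$ and $x_0+\delta<y\le z\le Z$ give
\[
\frac{\eta\delta^2}{12}\,g_t\big((x_0+\delta,Z]\big)^2\le\int_{\delta\le z\le Z}h^2\dd G_t\le\frac{\eta^3\delta^2}{12}.
\]
Also $g_t((Z,\infty))\le\eta$. Thus $g_t(I)\ge\M-3\eta>\M/2$.

{\it Step 3: Growth of $m_r$.} For $t\notin\mathcal X$ we use \eqref{chib} when $y,z\in I$, and \eqref{chia} together with $\LL_0\chi_r\ge0$ otherwise. The pairs $(y,z)\notin I^2$ have measure at most $6\eta\M$, and $\eta/r=\varepsilon^{2\nu}/r=r$. Hence
\[
\int\LL\chi_r\dd G_t\ge-\fC r\,m_r(t)+\int_{y,z\in I}W\Delta^+\chi_r\dd G_t ,
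\]
and the last integral is nonnegative. If moreover $t\in\mathcal B$, then $x_0+\delta>2r$, so $x_0>r$. For $y,z\in I$ we then have $\Delta^+\chi_r=\chi_r(x)$ and $W\ge\nu/(2z)\ge\fc$, so the last integral is at least $\fc\,m_r(t)$. For $t\in\mathcal X$ we only use $\int\LL\chi_r\dd G_t\ge-\fC m_r(t)/r$.

The function $m_r$ is the sum of an absolutely continuous function and the nondecreasing contribution of $\lambda$. It is bounded away from zero on $[1,T]$, by Proposition \ref{Pos} and \eqref{gron}. Therefore
\[
\log\M+r^{-2}\ge\log\frac{m_r(T)}{m_r(1)}\ge\fc\,\big|(\mathcal B\setminus\mathcal X)\cap[1,T]\big|-\fC rT-\frac{\fC|\mathcal X|}r .
\]
We conclude by \eqref{X} and $r^{-2}\le rT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (II) is Proposition \ref{Exist}.

{\it Step 1: Proof of {\rm(I)}.} Let $T$, $r$ and $\mathcal B$ be as in Proposition \ref{Average}. Let $R_T\ge T^{1/4}$, and take $R(t)$ and $\mathcal A(t)$ from Lemma \ref{Curve}. We estimate $A=\mathcal A(T)=A_{R_T}(T)$. Suppose first that $A\ge8r\M$. We claim that the integrand in \eqref{mono} is at least $c\M\mathcal A^2/R^2$ for $t\notin\mathcal B$.

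By \eqref{aR},
\[
\mathcal A\le4r\M+\int_{(4r,R/4]}x\dd g_t+R\,g_t\big((R/4,\infty)\big).
\]
Since $\mathcal A\ge A\ge8r\M$, one of the last two terms is at least $\mathcal A/4$. If it is the last one, the claim is clear. Otherwise, for $j\ge2$ let
\[
H_j=(2^{-j-1}R,2^{-j}R]\cap(4r,\infty),\qquad\mu_j=\int_{H_j}x\dd g_t .
\]
Because $r^LR^{\sigma/2}\ge T^{\sigma/8-\gamma L}\ge1$, we have $\min\{z,1\}^L(R/z)^\sigma\ge2^{j\sigma/2}$ for $z\in H_j$. We keep in $\mathcal D_R$ only the triples with $x\le2r$ and $y,z$ in the same $H_j$, for which $h\ge y/2$. As $g_t([0,2r])\ge\M/2$, the Cauchy--Schwarz inequality gives
\[
\mathcal D_R\ge\frac{c\M}{R^2}\sum_j2^{j\sigma/2}\mu_j^2\ge\frac{c\M}{R^2}\Big(\sum_j\mu_j\Big)^2\ge\frac{c\M\mathcal A^2}{R^2}.
\]
This proves the claim.

Put $\tau=R_T^2/(\M A)$. Since $\mathcal A$ is nonincreasing, \eqref{Req} gives $R(t)^2\le2\Gamma\M\mathcal A(t)(\tau+T-t)$. So there is $c_1\in(0,1]$, depending only on $\omega$, such that $-\mathcal A'\ge c_1\mathcal A/(\tau+T-t)$ almost everywhere outside $\mathcal B$. As $\log\mathcal A$ is nonincreasing and $\mathcal A(0)\le\E$,
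\[
\log\frac\E A\ge c_1\int_{[0,T]\setminus\mathcal B}\frac{\mathrm dt}{\tau+T-t}\ge c_1\log\frac{\tau+T}{\tau+|\mathcal B|}.
\]
By Proposition \ref{Average}, $A\le\fC(R_T^2/(AT))^{c_1}+\fC r^{c_1}$. Therefore
\[
A_{R_T}(T)\le\fC\Big(\frac{R_T^2}T\Big)^{c_1/(1+c_1)}+\fC T^{-\gamma c_1},
\]
and this also holds when $A<8r\M$. Given $1\le R\le\sqrt T$, we take $R_T=\max\{R,T^{1/4}\}$ and use \eqref{aR}. We obtain \eqref{MainI} at time $T$ with $\theta=\gamma c_1$, since $\gamma\le1/4$. If $R^2\ge T$, or if $T$ is bounded, \eqref{MainI} follows from the energy bound.

{\it Step 2: Proof of {\rm(III)}.} Let $\varphi_R\in C^2$ vanish on $[0,R/4]$, with $\varphi_R'=1$ on $[R/2,\infty)$ and $0\le\varphi_R''\le C/R$. Then $\LL\varphi_R=0$ for $z\le R/8$, and $|\LL\varphi_R|\le C(1+x)y/R$ by Lemma \ref{Kernel}(c),(d). Hence
\[
\int|\LL\varphi_R|\dd G_t\le\frac{C(\M+\E)\E^2}{R^2}.
\]
Up to a constant, $x-\varphi_R$ belongs to $C^2_c$, and $\LL$ annihilates affine functions. So \eqref{weak} gives
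\[
\Big|\int(x-\varphi_R)\dd g_t-\int(x-\varphi_R)\dd g_0\Big|\le\frac{\fC t}{R^2}.
\]
Letting $R\to\infty$, we find that the energy is conserved. The same estimate then holds for $\varphi_R$ itself. Since $\frac12x\mathbf 1_{x>R}\le\varphi_R\le x\mathbf 1_{x>R/4}$, we get \eqref{MainIII}. Finally, \eqref{window} follows from \eqref{MainI} with $R=\sqrt t/K$ and \eqref{MainIII} with $R=K\sqrt t$.

{\it Step 3: Proof of {\rm(IV)}.} Let $n(t)=\int\min\{x,1\}\dd g_t$. By (III), for a large fixed $K$ and all $t\ge1$, at least half of the energy lies in $[0,K\sqrt t]$. Hence $n(t)\ge\E/(2K\sqrt t)$, which is the lower bound.

Since $\varrho\le0$, we have $\LL\phi\ge0$ for convex $\phi$. In particular $n$ is nonincreasing, as we see by approximating $(1-x)_+$ by convex functions in $C_c^2$. Fix a small $\varepsilon$, depending only on $\omega$. For $y,z\in[r,2r]$ with $\ell\le\varepsilon r$, \eqref{chib} and Lemma \ref{Kernel}(a) give $\LL\chi_r\ge c\chi_r(x)/r$. Splitting $[r,2r]$ into intervals of length at most $\varepsilon r$, we see that these pairs have measure at least $c\,g_t([r,2r])^2$. Thus $m_r'\ge c\,r^{-1}g_t([r,2r])^2m_r$, and
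\[
\frac1T\int_T^{2T}g_t([r,2r])\dd t\le C\Big(\frac rT\log\frac\M{m_r(T)}\Big)^{1/2}\qquad\text{for all }r>0,\ T\ge1 .
\]
For $r\le1$ the logarithm is at most $\fC r^{-2}$, by Proposition \ref{Pos} and the monotonicity of $m_r(t)$ in $r$ and $t$. For $r\ge1$ we have $m_r\ge\M-3n$, and $n(T)\to0$ by (I). So the logarithm is at most $\fC n(T)$ when $T$ is large. Summing over $r\in2^{\mathbb Z}$, we obtain
\begin{align*}
n(2T)\le\frac1T\int_T^{2T}n(t)\dd t&\le\fC\sum_{r<1}r\,(rT)^{-1/2}+\fC\sum_{1\le r\le\sqrt T}\Big(\frac{r\,n(T)}T\Big)^{1/2}+\frac\E{\sqrt T}\\
&\le\fC T^{-1/2}+\fC T^{-1/4}n(T)^{1/2}.
\end{align*}
The function $u(T)=\sqrt T\,n(T)$ therefore satisfies $u(2T)\le\fC+\fC u(T)^{1/2}$ for large $T$, and so it is bounded. This is the upper bound. Since $\min\{x,R\}\le R\min\{x,1\}$, it gives \eqref{MainI} with $\theta=1/2$.
\end{proof}

\end{document}
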